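\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Lipschitz bijections to random boolean functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\dic}{Dictator}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\epsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Johnston and Scott \cite{JS} that, with high probability, some mapping from $\dic$ to a uniformly random balanced function moves every point of $\{0,1\}^n$ a bounded distance. The proof checks Hall's condition directly, using one Chernoff bound and averaging over translates, and it lowers the bound on the distance from $337$ to $6$. As a by-product, we show that two random balanced partitions of the cube are bi-Lipschitz equivalent with high probability exactly when the number of parts is at most polynomial in $n$.
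\end{abstract}

\section{Introduction}

Let $f$ and $g$ be functions from $\{0,1\}^n$ to $\{0,1\}$. A \emph{mapping from $f$ to $g$} is a permutation $\phi$ of $\{0,1\}^n$ with $f = g \circ \phi$, and we may regard $f$ and $g$ as geometrically alike if some such mapping roughly preserves distances. This point of view was developed by Rao and Shinkar \cite{RS}, following work of Benjamini, Cohen and Shinkar \cite{BCS}, and was taken further in \cite{JS,BS}. The purpose of this note is to give a simple proof of the main theorem of Johnston and Scott \cite{JS}, which concerns random functions.

We add points of $\{0,1\}^n$ coordinatewise modulo $2$, and write $e_1, \dots, e_n$ for the standard basis and $\dist$ for the Hamming distance. A permutation is \emph{$C$-Lipschitz} if it increases no distance by a factor of more than $C$, and \emph{$C$-bi-Lipschitz} if the same is also true of its inverse. A boolean function is \emph{balanced} if it takes each value $2^{n-1}$ times, the simplest example being $\dic(x) = x_1$. An event holds \emph{with high probability} if its probability tends to $1$ as $n \to \infty$.

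\subsection{Bijections from $\dic$ to a random function}

Using an algorithm of H{\aa}stad, Leighton and Newman \cite{HLN}, Rao and Shinkar found a mapping from $\dic$ to a typical balanced function under which all but an $O(1/n)$ fraction of the points move a distance of at most $2$. This controls the stretch of an average edge, and they asked about the worst edge.

\begin{question}[Question 6.2 in \cite{RS}]
Do almost all balanced functions admit an $O(1)$-bi-Lipschitz mapping from $\dic$?
\end{question}

Johnston and Scott \cite[Theorem 4]{JS} proved that they do, by finding a mapping which moves no point further than an absolute constant $C$. Their parameters, which they did not try to optimise, give $C = 337$. We prove their theorem with $C = 6$.

\begin{theorem}\label{thm:random}
Let $f$ be a uniformly random balanced function on $\{0,1\}^n$. With probability $1 - e^{-\Omega(n^2)}$, there is a mapping $\phi$ from $\dic$ to $f$ satisfying
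\[ \dist(x, \phi(x)) \leq 6 \qquad \text{for every } x \in \{0,1\}^n. \]
Any such mapping is $13$-bi-Lipschitz.
\end{theorem}

As in \cite{JS}, a statement about two random functions follows by composition.

\begin{corollary}\label{cor}
If $f$ and $g$ are independent uniformly random balanced functions, then with high probability there is a $25$-bi-Lipschitz mapping from $f$ to $g$ which moves each point a distance of at most $12$.
\end{corollary}
\begin{proof}
Take $\phi_g \circ \phi_f^{-1}$, where $\phi_f$ and $\phi_g$ are given by Theorem \ref{thm:random}. It moves each point by at most $12$, and so alters each distance by at most $24$.
\end{proof}

The only earlier proof that we know of is the original one. It cuts the cube into blocks, and bounds the imbalance of $f$ from above on every block and from below on most blocks. It then samples random paths, bounds their congestion, selects some of them using the Erd\H{o}s--R\'enyi theorem on perfect matchings in random graphs, and shifts points along the selected paths. We keep one idea from that proof: a random function is very nearly balanced on sets of polynomial size and bounded diameter. The remaining steps are replaced by Hall's theorem and a deterministic lemma with a proof of a few lines (Lemma \ref{lem:slide}).

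The techniques have well-known precedents. Hall's theorem was used to turn discrepancy estimates into matchings with short edges by Leighton and Shor \cite{LS} and by Laczkovich \cite{Lac} (see \cite{SS} for a recent survey). Smoothing a random set before matching it is also a familiar step (see for instance \cite{BL}). The proof of Lemma \ref{lem:slide} adapts the standard argument for expansion in Cayley graphs, in which a set is translated by one generator at a time \cite{Aldous,BSz}.

\subsection{Bijections between random partitions}

For $1 \leq k \leq 2^n$, a \emph{balanced partition} of $\{0,1\}^n$ is a partition into sets $A_1, \dots, A_k$, listed in non-decreasing order of size, whose sizes differ by at most $1$. Johnston and Scott remarked that their method extends to any fixed number of parts, and asked about growing $k$.

\begin{question}[from Problem 4 in \cite{JS}]
How fast can $k$ grow if, with high probability, some $O(1)$-bi-Lipschitz permutation is to carry one random balanced partition into $k$ parts to another?
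\end{question}

The same lemma, together with a counting argument, shows that the condition is precisely $k \leq n^{O(1)}$.

\begin{theorem}\label{thm:partitions}
Fix a positive integer $c$, and let $A_1, \dots, A_k$ and $B_1, \dots, B_k$ be independent uniformly random balanced partitions of $\{0,1\}^n$.
\begin{enumerate}
\item[(i)] If $k \leq n^c$, then with high probability there is a permutation $\phi$ with $\phi(A_i) = B_i$ for all $i$ and $\dist(x, \phi(x)) \leq 2c + 9$ for all $x$.
\item[(ii)] If $k \geq 4e(n+1)^c$, then with high probability no permutation $\phi$ with $\phi(A_i) = B_i$ for all $i$ is $c$-Lipschitz.
\end{enumerate}
\end{theorem}

Section \ref{sec:random} contains the whole proof of Theorem \ref{thm:random}. Theorem \ref{thm:partitions} is proved in Section \ref{sec:partitions}, and Section \ref{sec:problems} records two questions that are left open.

\section{Bijections from $\dic$ to a random function}\label{sec:random}

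Given $w : \{0,1\}^n \to \mathbb{R}$ and $U \subseteq \{0,1\}^n$, we call $w(U) = \sum_{x \in U} w(x)$ the \emph{mass} of $U$. The \emph{translates} of $U$ are the sets $U + z = \{x + z : x \in U\}$.

Here is the idea. To apply Hall's theorem, we need to find $|S|$ points with $f = 1$ near any given subset $S$ of a half-cube. We enlarge $S$ to a set $U$ of size $2|S| + d$, in which at most $d$ points have a neighbour outside $U$, and we replace $f$ by a local average $w$. An average translate of $U$ has mass $|S| + d/2$. As $w$ is almost constant, we can slide such a translate back to $U$ without losing more than the surplus $d/2$.

We quote two textbook results. The first is Hall's theorem \cite{Hall}.

\begin{lemma}\label{lem:hall}
A finite bipartite graph with parts $X$ and $Y$ of equal size has a perfect matching if every $S \subseteq X$ has at least $|S|$ neighbours in $Y$.
\end{lemma}

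The second is the Chernoff bound for the hypergeometric distribution \cite[Corollary 2.3 and Theorem 2.10]{JLR}.

\begin{lemma}\label{lem:chernoff}
Let $A$ be a uniformly random subset of $\{0,1\}^n$ of size $\alpha 2^n$, and let $Z$ be a fixed subset of size $m$. For $0 < \eps \leq 1$,
\[ \mathbb{P}\Big( \big| |A \cap Z| - \alpha m \big| \geq \eps \alpha m \Big) \leq 2e^{-\eps^2 \alpha m/3}. \]
\end{lemma}

The next lemma is the sliding argument.

\begin{lemma}\label{lem:slide}
Suppose that $w : \{0,1\}^n \to \mathbb{R}$ has mean $\mu$ and takes values in an interval of length $\delta$. Let $T \subseteq \{0,1\}^n$, and let $U$ consist of the points within distance $1$ of $T$. Then
\[ w(U) \geq \mu |U| - n \delta\, |U \setminus T|. \]
\end{lemma}
\begin{proof}
Let $d = |U \setminus T|$. Both $U$ and $U + e_i$ contain $T$, so one is obtained from the other by exchanging at most $d$ points for equally many new points. The same is therefore true of $U + z$ and $U + z + e_i$ for any $z$, and so their masses differ by at most $\delta d$. The average mass of a translate of $U$ is $\mu|U|$, so $w(U + z) \geq \mu|U|$ for some $z$. Changing the non-zero coordinates of $z$ to $0$ one at a time gives $w(U) \geq \mu|U| - n\delta d$.
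\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $Z$ be the set of the $m = \binom{n}{4}$ points of Hamming weight $4$, and define
\[ w(x) = \frac{1}{m} \sum_{z \in Z} f(x + z). \]
Since $f$ is balanced, $w$ has mean exactly $1/2$. Apply Lemma \ref{lem:chernoff} to each of the sets $Z + x$, with $A = f^{-1}(1)$, $\alpha = 1/2$ and $\eps = 1/(2n)$. By the union bound,
\begin{equation}\label{eqn:flat}
\left| w(x) - \frac{1}{2} \right| \leq \frac{1}{4n} \qquad \text{for every } x \in \{0,1\}^n,
\end{equation}
except with probability at most $2^{n+1} e^{-m/(24n^2)} = e^{-\Omega(n^2)}$. From now on, let $f$ be any balanced function satisfying \eqref{eqn:flat}.

Given $S \subseteq \dic^{-1}(1)$, let $T = S \cup (S + e_1)$, so that $|T| = 2|S|$, and let $U$ be the set of points within distance $1$ of $T$. Lemma \ref{lem:slide}, with $\mu = 1/2$ and $\delta = 1/(2n)$, gives
\[ w(U) \geq \frac{|U|}{2} - \frac{|U \setminus T|}{2} = \frac{|T|}{2} = |S|. \]
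By definition, $w(U)$ is the average of $|A \cap (U + z)|$ over $z \in Z$. Hence, for some $z \in Z$, the set $U + z$ contains at least $|S|$ points of $A$, and all of them lie within distance $1 + 1 + 4 = 6$ of $S$. By Lemma \ref{lem:hall}, there is a bijection from $\dic^{-1}(1)$ to $f^{-1}(1)$ which moves each point a distance of at most $6$.

The function $1 - w$ also satisfies \eqref{eqn:flat}, so the same argument, applied to $1 - f$ and to sets $S \subseteq \dic^{-1}(0)$, gives such a bijection from $\dic^{-1}(0)$ to $f^{-1}(0)$. Together the two bijections form the required mapping $\phi$.

Finally, if $x \neq y$, then $\dist(x,y)$ and $\dist(\phi(x), \phi(y))$ are positive integers that differ by at most $12$, so each is at most $13$ times the other.
\end{proof}

\section{Bijections between random partitions}\label{sec:partitions}

To match two random sets, we take local averages of both and apply Lemma \ref{lem:slide} to the difference.

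\begin{proof}[Proof of Theorem \ref{thm:partitions}]
For (i), let $r = c + 4$ and let $Z$ be the set of the $m = \binom{n}{r}$ points of Hamming weight $r$. Write $\alpha_i = |A_i|/2^n = |B_i|/2^n \geq 1/(2n^c)$, and define
\[ p_i(x) = \frac{|A_i \cap (Z + x)|}{m}, \qquad q_i(x) = \frac{|B_i \cap (Z + x)|}{m}. \]
As $\alpha_i m = \Omega(n^4)$, Lemma \ref{lem:chernoff} and the union bound show that, with high probability, $p_i(x)$ and $q_i(x)$ are within $\alpha_i/(5n)$ of $\alpha_i$ for all $i$ and $x$. Suppose that this holds.

Given $S \subseteq A_i$, let $T$ and $U$ be the sets of points within distance $r$ and $r+1$ of $S$ respectively. Each point of $S$ lies in $Z + x$ for $m$ points $x \in T$, so $p_i(T) \geq |S|$. Applying Lemma \ref{lem:slide} to $q_i - p_i$ with $\mu = 0$ and $\delta = 4\alpha_i/(5n)$, and then using $p_i \geq 4\alpha_i/5$, we get
\[ q_i(U) \geq p_i(U) - \frac{4\alpha_i}{5}\,|U \setminus T| \geq p_i(T) \geq |S|. \]
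Thus $|B_i \cap (U + z)| \geq |S|$ for some $z \in Z$, and $B_i$ has at least $|S|$ points within distance $2r + 1 = 2c + 9$ of $S$. Applying Lemma \ref{lem:hall} for each $i$ gives $\phi$.

For (ii), write $N = 2^n$. A Hamming ball of radius $c$ has at most $(n+1)^c$ points, so by choosing images along a spanning tree of the cube we see that there are at most $N(n+1)^{cN}$ permutations which are $c$-Lipschitz. Every part has size at most $2N/k$, so a fixed permutation maps $A_i$ to $B_i$ for all $i$ with probability
\[ \frac{|A_1|! \cdots |A_k|!}{N!} \leq \frac{(2N/k)^N}{(N/e)^N} = \left( \frac{2e}{k} \right)^N. \]
When $k \geq 4e(n+1)^c$, the probability that some $c$-Lipschitz permutation does so is therefore at most $N2^{-N}$.
\end{proof}

\section{Open Problems}\label{sec:problems}

Johnston and Scott suggested that the best constants in their results might be as small as $2$ or $3$. We chose the radius $4$ in Section \ref{sec:random} so that \eqref{eqn:flat} would be immediate, and we do not expect $6$ to be optimal.

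\begin{problem}
What is the least integer $C$ such that almost every balanced function admits a mapping from $\dic$ which moves no point further than $C$?
\end{problem}

They also asked about sparse random sets, and in particular about sets of size $\Theta(2^n/n)$ \cite[Problem 3]{JS}. The proof of Theorem \ref{thm:partitions}(i) matches any two uniformly random sets of the same density $\alpha \geq n^{-O(1)}$ at bounded distance. Applied to the sets and to their complements, it gives an $O(1)$-bi-Lipschitz permutation in their example. It says nothing about much smaller densities.

\begin{problem}
For which densities $\alpha = n^{-\omega(1)}$ are two independent uniformly random sets of size $\alpha 2^n$ related, with high probability, by an $O(1)$-bi-Lipschitz permutation of $\{0,1\}^n$?
\end{problem}

\end{document}
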